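\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\begin{document}

\title{Calabi-Yau-Schottky relations in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Equations for a germ are worth more when one knows how far from the base point they remain valid. For $K3$ surfaces the answer is as good as possible: every point of the period quadric that satisfies Riemann's inequality is a period. For a Calabi-Yau $n$-fold $(X,\Phi)$ without vector fields, Ran found the analogue of this quadric. His Schottky relations are power series which define the image of the period map to every finite order at $X$ \cite[Theorem 4.2]{R}. They amount to a single series
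$$\Omega(t)=\Phi+t\Phi+\cdots\in H^n(X,\C),\qquad t\in T=H^1(X,T_X),$$
whose graph is the period germ. The leading terms of its Hodge components make up the Yukawa polynomial $e^t\Phi=\sum_{k\le n}t^k\Phi/k!$.

This paper has two aims. The first is to pass from Ran's formal theorem to a global one. For every compact K\"ahler manifold with trivial canonical bundle we find a splitting $T=T_1\oplus T_2$ with
$$\Omega(t_1+t_2)=e^{t_1}\Omega(t_2).$$
We then prove that, up to the elementary factor $e^{t_1}$, \emph{every analytic continuation of the germ $[\Omega(T_2)]$ consists of periods of deformations of $X$}, apart from a nowhere dense analytic subset (Theorem 4.1). When $T_1=0$, as happens for hypersurfaces of dimension at least $3$, the continued relations thus define the whole set of periods up to such a subset. Unlike the period quadric, they imply Riemann's inequality.

The second aim is to find how far the relations converge. Let $R(X)$ be the radius of convergence of $\Omega$ in the Weil-Petersson norm. We show that
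$$\text{either}\qquad \Omega(t)=e^t\Phi\qquad\text{or}\qquad R(X)<\sqrt n,$$
and that $\sqrt n$ is best possible for every $n\ge3$ (Corollary 4.2, Theorem 4.3). In the Appendix we prove that even along a single line $\Omega$ cannot be entire unless it equals the Yukawa polynomial there (Theorem A.1).

Convergence near $0$ is part of the work of Tian and Todorov \cite{Ti,To}. Liu, Rao and Yang \cite{LRY} bound the radius from below in terms of an elliptic constant of $X$. The different expansions that arise at a cusp have been studied for hypergeometric families in \cite{KR}. The result closest to ours is that of Friedman and Laza \cite{FL}, found for Shimura varieties also by Ullmo and Yafaev \cite{UY}: a period image defined by \emph{algebraic} equations is Hermitian symmetric. Such images do occur in dimension $\geq3$, so the relations are not always infinite. The Ax-Schanuel theorems \cite{BT,BCFN} likewise concern algebraic relations. Our basic result, Theorem 3.2, holds for any polarized integral variation over a quasi-projective base. It yields a Hermitian symmetric factor as soon as the period image can be continued \emph{analytically} to one point outside the period domain (Corollary 3.4).

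The method is to view the period image as a solution of algebraic differential equations, whose jets determine the point of moduli up to finite ambiguity. This viewpoint comes from functional transcendence \cite{Sc,MPT,BCFN,BPT}; here it is used to lift analytic continuations to the moduli space. The constant $\sqrt n$ comes from a Schwarz lemma of Hu, L\"u and Zuo \cite{HLZ}.

\section{Schottky series}

A Calabi-Yau manifold will mean a connected compact K\"ahler $n$-fold $X$ with a nowhere vanishing holomorphic $n$-form $\Phi$. Vector fields are allowed. Put $H=H^n(X,\C)$ and $T=H^1(X,T_X)$. Cup product and contraction make $T$ act on $H$ by commuting operators of type $(-1,1)$, and $T\Phi=H^{n-1,1}$. The Kuranishi space is smooth \cite{Ti,To}. We fix signs so that the action of $T$ is the derivative of the Hodge filtration. The lines of holomorphic $n$-forms on the nearby manifolds then form a graph $[\Omega(T)]\subset\PP(H)$, where
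\begin{equation}
\Omega(t)=\Phi+t\Phi+\Omega_2(t)+\cdots+\Omega_n(t),\qquad \Omega_k(t)\in H^{n-k,k},
\end{equation}
is holomorphic near $0\in T$. Writing a vector near $\Phi$ as $\lambda(\Phi+t\Phi)+x_2+\cdots+x_n$, we get equations $x_k=\lambda\Omega_k(t)$ for the cone over this graph. Ran's relations generate the ideal of the same formal cone, so they are equivalent to the Taylor expansions of these equations. Griffiths transversality gives
\begin{equation}\label{lead}
\Omega_k(t)=t^k\Phi/k!+O(|t|^{k+1}).
\end{equation}
Hence $\Omega(t)=e^t\Phi$ on any subspace of $T$ on which each $\Omega_k$ is homogeneous of degree $k$.

Fix a Ricci-flat K\"ahler metric. The Weil-Petersson norm is $\|t\|=\|t\Phi\|/\|\Phi\|$, computed with $L^2$ norms of harmonic forms. Put
$$\psi(x,y)=\int_Xx\wedge\bar y\Big/\int_X\Phi\wedge\bar\Phi .$$
Then $\psi(\Omega(t),\Phi)=1$, and $\|t\|^2=-\psi(t\Phi,t\Phi)$ when $t\Phi$ is primitive.

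The \emph{domain of convergence} $U(X)$ is the largest open subset of $T$ on which the expansion $\Omega=\sum\Omega_{[m]}$ in homogeneous polynomials converges locally uniformly. It is also the largest balanced domain to which $\Omega$ extends holomorphically. The radius $R(X)$ is that of the largest ball about $0$ in $U(X)$.

A \emph{continuation} of a connected locally closed submanifold $M$ of a complex manifold $Y$ is a holomorphic immersion $f:W\to Y$, with $W$ connected of dimension $\dim M$, which maps some nonempty open set onto an open subset of $M$. For a germ we use a small representative. A \emph{period of a deformation of $X$} is a point of $\PP(H)$ obtained from $H^{n,0}(X_s)$ by parallel transport along a path in a smooth family of Calabi-Yau manifolds joining $X_s$ to $X$. By the local description above, every such period lies on a continuation of $[\Omega(T)]$. Our concern is the converse.

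\section{Horizontal discs}

Consider a polarized variation of Hodge structure of weight $n$ on the unit disc, with Hodge bundles $E_k=H^{n-k,k}$, $0\le k\le n$. Let $\theta:E_{k-1}\to E_k$ be the Higgs field evaluated on $d/dz$, and let $u_k$ be the square of its operator norm. Set $u_0=u_{n+1}=0$ and $\Delta=\partial^2/\partial z\partial\bar z$. Griffiths' curvature formula says that a nonvanishing holomorphic section $e$ of $E_k$ satisfies
\begin{equation}\label{curv}
\Delta\log|e|^2\ge(|\theta^*e|^2-|\theta e|^2)/|e|^2 .
\end{equation}
Equality holds if $E_k$ has rank one, and at any point where the covariant derivative of $e$ vanishes. Put
$$c_k=k(n+1-k),\qquad p_a=a^2/(a^2-|z|^2)^2,$$
so that $2c_k-c_{k-1}-c_{k+1}=2$ and $\Delta\log p_a=2p_a$. The inequality below is due to Hu, L\"u and Zuo \cite[Lemma 4.1]{HLZ}. We give the argument because we also need the case of equality.

\begin{lemma}\label{schwarz}
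We have $u_k\le c_kp_1$. If $E_0$ has rank one and $u_1(0)=n$, then $u_1=np_1$ near $0$.
\end{lemma}

\begin{proof}
Suppose $u_k(z_0)>0$. Choose unit vectors $e\in E_{k-1}$, $e'\in E_k$ at $z_0$ with $\theta e=\sqrt{u_k}\,e'$ and $\theta^*e'=\sqrt{u_k}\,e$. Extend $e$ and $\epsilon=\langle\cdot,e'\rangle$ to holomorphic sections with vanishing covariant derivative at $z_0$. The function $b=|\epsilon(\theta e)|^2/(|e|^2|\epsilon|^2)$ is at most $u_k$, with equality at $z_0$. By \eqref{curv} for the variation and its dual, at $z_0$ we have
\begin{equation}\label{toda}
\Delta\log b=|\theta e|^2-|\theta^*e|^2+|\theta^*e'|^2-|\theta e'|^2\ge2u_k-u_{k-1}-u_{k+1}.
\end{equation}
For $a<1$ let $\mu$ be the maximum of $u_k/(c_kp_a)$ over $1\le k\le n$ and $|z|<a$. If $\mu>0$, take $k$ and $z_0$ where it is attained. Then $0\ge\Delta\log(b/p_a)\ge2(\mu-1)p_a$ at $z_0$. So $\mu\le1$, and we let $a\to1$.

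If $E_0$ has rank one then $u_1$ is smooth, and \eqref{toda} holds with $u_1$ in place of $b$. Suppose $u_1(0)=n$. Near $0$, the function $w=\log(u_1/np_1)\le0$ satisfies
$$\Delta w\ge2u_1-c_2p_1-2p_1=2np_1(e^w-1)\ge2np_1w .$$
As $w(0)=0$, the strong maximum principle gives $w=0$.
\end{proof}

\section{Continuation of variations of Hodge structure}

Let $S$ be a smooth connected quasi-projective variety carrying a polarized integral variation of Hodge structure. Let $o$ be a point of the universal cover $\tilde S$, and $(H,F_o)$ the fibre there. After a finite \'etale base change, the Zariski closure $G\subset GL(H)$ of the monodromy group $\Gamma$ is connected and $\Gamma\subset G(\R)^0$. We use the following standard facts.

\smallskip
(a) \cite{A}, \cite[Ch.~III]{GGK}. The group $G$ is semisimple and its Lie algebra $\g$ spans a subvariation of the endomorphisms. The period map $\wp$ sends $\tilde S$ into $D=G(\R)^0F_o$. This orbit is closed in the classifying space and open in the flag variety $\check D=GF_o$. Every ideal of $\g$ is a real Hodge substructure. A decomposition of $\g$ into ideals splits $D$ and $\check D$ into products, and the components of $\wp$ are horizontal.

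(b) \cite{D,S}. The flat bundle has an algebraic structure in which the connection, the Hodge filtration and the flat subbundles of its tensor constructions are algebraic. The global flat sections of such a variation form a Hodge substructure of each fibre (theorem of the fixed part).

(c) \cite[\S9]{G}. A horizontal holomorphic map to a classifying space extends holomorphically across a nowhere dense analytic subset of a manifold.
\smallskip

Let $\g^k$ be the part of $\g$ of type $(-k,k)$ at $o$. Fix an equivariant surjection $r:\check D\to Y$ onto a flag variety and put $\varphi=r\wp$. The main cases are $Y=\check D$ and, when $h^{n,0}=1$, the map $r(F)=F^n$.

Over a dense open set $S^0\subset S$ the rank of $\varphi$ is maximal. This set is Zariski open by (b). There $\varphi$ maps small open sets onto submanifolds of $Y$, which we call its \emph{sheets}. Let $\g_1$ be the set of elements of $\g$ which, as vector fields on $Y$, are tangent to some sheet. By the identity theorem they are tangent to all sheets. So $\g_1$ is a $\Gamma$-stable subspace, hence an ideal. Let $\g_2$ be the complementary ideal and $G_1,G_2\subset G$ the corresponding subgroups. Write $Y=Y_1\times Y_2$, $D=D_1\times D_2$, $\varphi=(\varphi_1,\varphi_2)$ and so on, identifying each factor with the $G_i$-orbit of the base point. Let $\h$ be the sum of the simple factors of $\g_1$ that act nontrivially on $Y$.

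\begin{lemma}\label{split}
(i) Each sheet of $\varphi$ is locally the product of an open subset of $Y_1$ and a sheet of $\varphi_2$. No nonzero element of $\g_2$ is tangent to a sheet of $\varphi_2$.

(ii) We have $\h=\h^{-1}\oplus\h^0\oplus\h^1$, and $\cD=r(D_1)$ is the Hermitian symmetric domain of $\h$, with compact dual $Y_1$. The map $\xi\mapsto e^\xi r(F_o)$ embeds $\h^1$ as an open subset of $Y_1$, in which $\cD$ is a bounded domain.
\end{lemma}

\begin{proof}
The vector fields in $\g_1$ span $TY_1$, which gives the product structure. An element of $\g_2$ tangent to the second factor is tangent to the product, so lies in $\g_1\cap\g_2=0$.

For (ii), let ${\mathfrak p}\supset\g^{\le0}$ be the stabilizer of $r(F_o)$ and $\s$ a simple factor of $\h$. Sheets are horizontal and $G(\R)^0$ is transitive on $D$, so $\s\subset{\mathfrak p}+\g^1$. Choose a Cartan subalgebra in $\s^0$ and a Borel subalgebra in $\s^{\le0}$ containing it. The lowest root vector lies in no proper parabolic subalgebra containing this Borel, so it has degree $1$. It also has the largest degree occurring in $\s$. Thus $\s=\s^{-1}\oplus\s^0\oplus\s^1$, and $\s^{\le0}$ is a maximal parabolic, necessarily equal to ${\mathfrak p}\cap\s$. The rest is the Harish-Chandra embedding.
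\end{proof}

Let $d$ be the dimension of the sheets of $\varphi_2$, and let $f:W\to Y_2$ be a continuation of one of them. There are then a connected open set $O\subset\tilde S$ and a submersion $h:O\to W$ with $fh=\varphi_2$.

\begin{theorem}\label{cont}
(i) There is a nowhere dense analytic subset $\Sigma\subset W$ with the following property. For each $w\notin\Sigma$, the point $(y,f(w))$ lies in $\varphi(\tilde S)$ for all $y$ in a dense open subset of $\cD$.

(ii) There is a horizontal holomorphic map $\hat f:W\to D_2$ with $r\hat f=f$ and $\hat fh=\wp_2$.
\end{theorem}

The Hermitian factor is handled by the following lemma.

\begin{lemma}\label{dense}
Let $B\to S$ be a morphism from a smooth connected quasi-projective variety such that the induced map $\varphi_1:\tilde B\to\cD$ is a submersion. Then this map has dense image.
\end{lemma}

\begin{proof}
Let $\Gamma_B$ be the monodromy group of $B$ in $\cG=\operatorname{Aut}(\cD)^0$. Apply (a) to $B$. At any point of $\tilde B$, the Lie algebra of the Zariski closure of $\Gamma_B$ is a real Hodge substructure of $\h$ containing the part of type $(-1,1)$. So it is all of $\h$. The identity component $\cG'$ of the topological closure of $\Gamma_B$ is therefore normal. Write $\cG=\cG'\times\cG''$ and $\cD=\cD'\times\cD''$. The projection $\Gamma''\subset\cG''$ of $\Gamma_B$ is discrete, and we may assume it torsion-free after a finite cover. The image of $\varphi_1$ is open and $\Gamma_B$-stable, hence $\cG'$-stable. It thus suffices to show that $B\to\Gamma''\backslash\cD''$ has dense image.

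We use Griffiths' properness argument \cite[\S9]{G}. Take a normal crossing compactification of $B$ and remove the boundary components with nontrivial monodromy in $\Gamma''$. As $\cD''$ is bounded, our map extends over what remains. The extension is proper. Indeed, near a removed component there are loops of arbitrarily small Kobayashi length with homotopically nontrivial image, and these images must leave every compact set. The image of the extension is therefore analytic. Having an interior point, it is everything.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Let $\bar G_2$ be the adjoint group of $\g_2$. Consider the variety of Lie algebra isomorphisms from $\g_2$ to the fibres of the local system spanned by $\g_2$, and let $P$ be its component containing the identity at $o$. By (b), $P\to S$ is an algebraic principal $\bar G_2$-bundle with an algebraic flat connection $\cH\subset TP$. Parallel transport gives a covering $\ell$ from $\tilde S$ onto a leaf of $\cH$. Pulling back the parabolic subalgebra $F^0$ gives an equivariant morphism $\hat q:P\to\check D_2$ with $\hat q\ell=\wp_2$. Put $q=r\hat q$. We may discard proper subvarieties of $S$, together with their preimages in $\tilde S$, $O$ and $P$. So assume $S=S^0$.

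\emph{Jets.} Let $J_k$ be the variety of $k$-jets of $d$-dimensional submanifolds of $Y_2$. For $e\in P$, the map $q$ sends the germ of the leaf through $e$ onto a germ of such a submanifold. Let $j_k(e)\in J_k$ be its jet. The map $j_k$ is equivariant. It is algebraic, since its coordinates are obtained from those of $q$ by differentiating along algebraic horizontal vector fields. We claim that for large $k$, after shrinking $S$,
\begin{equation}\label{ker}
\ker dj_k=\cH\cap\ker dq .
\end{equation}
The right side has constant rank $\dim S-d$ and is contained in the left. So it is enough to get equality at one point $e\in\ell(\tilde S)$.

The kernels at $e$ decrease with $k$. Let $\eta+\xi$ lie in all of them, with $\eta\in\cH_e$ and $\xi\in\g_2$. Choose analytic coordinates $(x,u)$ centred at $q(e)$ in which the sheet is $u=0$, and let $b(x,u)$ be the $u$-component of the vector field $\xi$. On $J_k$ we have coordinates $x$ and $u_I=\partial^Iu/\partial x^I$, $|I|\le k$. The functions $u_I\circ j_k$ vanish on the leaf, so $\eta$ kills them. Their derivatives along $\xi$ at $e$ are $\partial_x^Ib(0,0)$. Hence $b(x,0)=0$, which says that $\xi$ is tangent to the sheet. By Lemma \ref{split}, $\xi=0$, and then $dq(\eta)=0$. This proves \eqref{ker}. Fix such a $k$ and write $j=j_k$.

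\emph{Lifting.} Let $V\subset J_k$ be the Zariski closure of $j(P)$. By \eqref{ker}, $\dim V=\dim\bar G_2+d$. By generic smoothness and \cite[Corollaire 5.1]{V}, there is a smooth dense open $V^0\subset V$ over which $j$ is a submersion and a locally trivial topological fibration. Replacing $V^0$ by the union of its translates makes it $\bar G_2$-stable. After shrinking $S$ we then have $j(P)=V^0$.

The jet map $f^{(k)}:W\to J_k$ satisfies $f^{(k)}h=j\ell$. So it maps the open set $h(O)$ into $V^0$, and hence all of $W$ into $V$. Let $\Sigma$ be the preimage of $V\setminus V^0$. It is a nowhere dense analytic subset, and $W\setminus\Sigma$ is connected. Let $W'$ be the connected component of $(W\setminus\Sigma)\times_{V^0}P$ that contains $(h,\ell)(O)$. It is a manifold of dimension $\dim S$, and it maps \emph{onto} $W\setminus\Sigma$ by local triviality. The immersion $W'\to P$ is tangent to $\cH$ on the open set $(h,\ell)(O)$, hence everywhere. So its image lies in the leaf $\ell(\tilde S)$.

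For $w\notin\Sigma$, let $B$ be a connected component of the fibre of $W'$ over $w$. It is a component of a fibre of $j$, and so a smooth quasi-projective variety. Its universal cover maps to $\tilde S$ with $\varphi_2\equiv f(w)$. By \eqref{ker} and Lemma \ref{split}(i), $\varphi_1$ is a submersion on it. Lemma \ref{dense} now gives (i).

\emph{The Hodge filtration.} We show that $\hat q(e)=\hat q(e')$ when $e,e'$ lie in the same fibre of $W'\to W$. Let $C$ be the connected component of $P\times_{V^0}P$ through $(e,e')$. Then $B'=C/\bar G_2$ is a smooth quasi-projective variety of dimension $2\dim S-d$. It has two smooth morphisms $\alpha,\beta:B'\to S$, and $C$ identifies $\alpha^*P$ with $\beta^*P$. The manifold $W'\times_WW'$ has the same dimension as $B'$. Near $(e,e')$ it is immersed in $C$ and horizontal for both of the pulled back connections. Its translates by $\bar G_2$ fill an open subset of $C$, so the two connections coincide.

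We thus get a flat isomorphism $\alpha^*\g_2\simeq\beta^*\g_2$ on $B'$, equal to $e'e^{-1}$ at our point. It carries $\alpha^*\s$ to $\beta^*\s$ for each simple factor $\s$ of $\g_2$. These local systems are irreducible, because a dominant morphism has finite index image on fundamental groups. So the flat homomorphisms $\alpha^*\s\to\beta^*\s$ form a line defined over $\R$. By the theorem of the fixed part this line has type $(0,0)$. Hence $e'e^{-1}$ respects $F^0$, that is, $\hat q(e)=\hat q(e')$.

Therefore $\hat q$ descends to a horizontal holomorphic map $\hat f:W\setminus\Sigma\to D_2$. It extends to $W$ by (c), and the identities in (ii) extend by continuity.
\end{proof}

\begin{corol}
Take $Y=\check D$, and let $Z_2$ be the closure of $\wp_2(\tilde S)$ in $D_2$. Then $D_1$ is Hermitian symmetric, the closure of $\wp(\tilde S)$ in $D$ is $D_1\times Z_2$, and every continuation in $\check D_2$ of a sheet of $\wp_2$ stays inside $Z_2$. In particular, if a continuation of a sheet of $\wp$ leaves $D$, then $\dim D_1>0$.
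\end{corol}

\begin{proof}
Apply Theorem \ref{cont}(i) to the sheets themselves to get the product. For any continuation, (ii) gives $f(W)\subset D_2$ and (i) gives $f(W\setminus\Sigma)\subset\wp_2(\tilde S)$.
\end{proof}

\section{The Calabi-Yau case}

We return to the notation of Section 1.

\begin{theorem}\label{main}
For every Calabi-Yau $n$-fold $X$ there is an orthogonal decomposition $T=T_1\oplus T_2$ with the following properties.

(i) $\Omega(t_1+t_2)=e^{t_1}\Omega(t_2)$ for $t_i\in T_i$.

(ii) Let $f:W\to\PP(H)$ be any continuation of the germ $[\Omega(T_2)]$. Then $\psi$ is positive on every line $f(w)$. For each $w$ outside a nowhere dense analytic subset of $W$, there is $t_1\in T_1$ such that $e^{t_1}f(w)$ is a period of a deformation of $X$. If $h^{2,0}(X)=0$, the set of such $t_1$ contains a dense open subset of a fixed bounded symmetric domain $\cD\subset T_1$.

(iii) $U(X)=T_1\times U_2$, where $U_2$ is contained in the open ball of radius $\sqrt n$ in $T_2$. If $T_2\ne0$, then $U_2$ is not the whole ball.
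\end{theorem}

By (iii), $T_1$ is the largest linear subspace in $U(X)$, so the decomposition is unique.

\begin{proof}
Assume first that $h^{2,0}(X)=0$. For use in the general case we let a finite group $\Lambda$, possibly trivial, act on $X$. We prove the theorem with $T^\Lambda$ in place of $T$, using only $\Lambda$-equivariant deformations.

Embed $X$ by a sufficiently ample $\Lambda$-linearized line bundle. As $H^2({\mathcal O}_X)=0$, the Hilbert scheme is smooth over the Kuranishi space at $[X]$. So its $\Lambda$-fixed locus is smooth there, with tangent space mapping onto $T^\Lambda$. Slicing it gives a family of Calabi-Yau manifolds with $\Lambda$-action over a smooth connected quasi-projective $S$, whose Kodaira-Spencer map at $o$ is an isomorphism onto $T^\Lambda$. Its periods lie in the $\Lambda$-eigenspace containing $\Phi$, so near $o$ they form exactly the germ $[\Omega(T^\Lambda)]$.

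Apply Section 3 to the primitive middle cohomology, which contains $H^{n,0}\oplus H^{n-1,1}$. Take $Y=G[\Phi]\subset\PP(H)$ and $r(F)=F^n$. Then $\varphi$ is an immersion at $o$, and the sheet $[\Omega(T^\Lambda)]$ is locally $Y_1\times M$ with $M\subset Y_2$. Its tangent space splits accordingly as $T_1\Phi\oplus T_2\Phi$, where $T_1\Phi=\h^1\Phi$ and $T_2\Phi\subset\g_2^1\Phi$. For $\xi\in\h^1$ and $\eta\in\g_2^1$ we have $\bar\eta\Phi=0$ and $[\xi,\bar\eta]=0$. Hence
$$\psi(\xi\Phi,\eta\Phi)=-\psi(\xi\bar\eta\Phi,\Phi)=0 .$$
So $T_1\perp T_2$, and $T^\Lambda\Phi\cap\g_2^1\Phi=T_2\Phi$.

The points of $Y_2$ near $[\Phi]$ are the $[e^\eta\Phi]$ with $\eta\in\g_2^{>0}$, and the $(n-1,1)$ part of $e^\eta\Phi$ lies in $\g_2^1\Phi$. It follows that $M=[\Omega(T_2)]$. Given a small $t_1\in T_1$, let $\xi\in\h^1$ satisfy $\xi\Phi=t_1\Phi$. The vector $e^\xi\Omega(t_2)$ represents a point of the sheet and begins with $\Phi+(t_1+t_2)\Phi$. So it equals $\Omega(t_1+t_2)$.

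Now $t_1$ acts on primitive cohomology as the element $d\wp_o(t_1)$ of $\g^1$. By Theorem \ref{cont}(ii) with $W=M$, the map $\wp_2$ factors through $\varphi_2$ near $o$. So the $\g_2$-component of this element vanishes. Its $\h$-component is $\xi$, and the remaining factors of $\g$ act trivially on the linear span of $Y$. Thus $t_1$ acts on that span as $\xi$. This proves (i).

Any continuation of $M$ in $\PP(H)$ lies in the projective variety $Y_2$. So (ii) follows from Theorem \ref{cont} and Lemma \ref{split}(ii), on identifying $\h^1$ with $T_1$.

Since $e^{\pm t_1}$ is polynomial in $t_1$, (i) shows that the domain of convergence is $T_1\times U_2$, where $U_2$ is that of $\Omega|_{T_2}$. The graph $[\Omega]:U_2\to Y_2$ is a continuation of $M$. By Theorem \ref{cont}(ii) it is the line $F^n$ of a polarized variation of weight $n$ on all of $U_2$, with Hodge filtration $F_o$ at $0$. For $t\in U_2$ restrict this variation to the disc $z\mapsto zt$. Here $u_1(0)=\|t\|^2$, so $\|t\|^2\le n$ by Lemma \ref{schwarz}. As $U_2$ is open, it lies in the open ball.

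Suppose that $T_2\neq0$ and $U_2$ is the whole ball. Take $t\in T_2$ with $\|t\|^2=n$ and put $g(z)=\psi(\Omega(zt),\Omega(zt))$. By \eqref{curv} and the case of equality in Lemma \ref{schwarz}, $-\Delta\log g=np_1$ near $0$. As $\psi(\Omega,\Phi)=1$, the Taylor series of $\log g$ has no purely holomorphic or antiholomorphic terms. So $g=(1-|z|^2)^n$. Varying $t$ and polarizing, we obtain
$$\psi(\Omega(t),\Omega(t'))=(1-\langle t,t'\rangle/n)^n,\qquad t,t'\in U_2 .$$
Let $H_2$ be the span of the vectors $\Omega(t')$. For $m>n$ and $t\in T_2$, the vector $\Omega_{[m]}(t)\in H_2$ is then $\psi$-orthogonal to $H_2$. The Zariski closure of $M$ is that of $\varphi_2(\tilde S)$; being $\Gamma$-stable, it is $Y_2$. So $H_2$ is generated from $\Phi$ by $\g_2$. It is therefore the sum of its Hodge components, and $\psi$ is nondegenerate on it. Hence $\Omega|_{T_2}$ is a polynomial, although $U_2$ is bounded. This contradiction proves (iii).

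\emph{The general case.} By the decomposition theorem \cite{Be1}, $X=(A\times X')/\Lambda$ with $\Lambda$ finite and acting freely. Here $A$ is a product of a torus and irreducible holomorphic symplectic manifolds, and $X'$ is a simply connected Calabi-Yau manifold with $h^{2,0}=0$, or a point. The Ricci-flat metric on $A\times X'$ is a product. The group $\Lambda$ preserves $T_{X'}$, which is the common kernel of the holomorphic forms of degrees $1$ and $2$. It also preserves the orthogonal complement $T_A$. So it acts diagonally. By the K\"unneth formula, $T$ is the orthogonal sum of $H^1(T_A)^\Lambda$ and $H^1(T_{X'})^\Lambda$, and
$$\Omega(t_A+t')=\Omega_A(t_A)\otimes\Omega_{X'}(t').$$
In the same way $\Omega_A$ is the product of the series of the factors of $A$.

For a torus, constant Beltrami differentials give $\Omega(t)=e^t\Phi$. For an irreducible symplectic manifold of dimension $2m$, the period quadric \cite{Be1} shows that the nearby symplectic classes are $\sigma+u+c(u)\bar\sigma$, with $u\in H^{1,1}$ and $c$ quadratic. The $(2m-k,k)$ component of the $m$-th power of this class is homogeneous of degree $k$ in $u$. So again $\Omega(t)=e^t\Phi$, by \eqref{lead}. Thus $\Omega_A(t_A)=e^{t_A}\Phi_A$.

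Let $T_1'\oplus T_2'$ be the decomposition already found for $(X',\Lambda)$. Put $T_1=H^1(T_A)^\Lambda\oplus T_1'$ and $T_2=T_2'$. Then (i) and (iii) follow, as $\dim X'\le n$. For (ii) use the family $(A\times X'_s)/\Lambda$, $s\in S$. The action remains free because the family $X'_s$ is differentiably and equivariantly locally trivial.
\end{proof}

\begin{corol}\label{gap}
For a Calabi-Yau $n$-fold $X$, either $\Omega(t)=e^t\Phi$ for all $t$, or $R(X)<\sqrt n$.
\end{corol}

\begin{proof}
These are the cases $T_2=0$ and $T_2\ne0$.
\end{proof}

{\it Example.} Let $X$ be a smooth hypersurface of degree $n+2$ in $\PP^{n+1}$, $n\ge3$. Then $G$ is the full symplectic or special orthogonal group of the primitive cohomology \cite{Be2}. So $\g$ is simple and $\dim Y>\dim T$, which forces $\g_1=0$ and $T_1=0$. The whole domain of convergence lies in the ball of radius $\sqrt n$. Every continuation of the period germ consists of periods of deformations of $X$, outside a nowhere dense analytic subset.

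\begin{theorem}
For every $n\ge3$, the supremum of the finite values of $R(X)$ over projective Calabi-Yau $n$-folds is $\sqrt n$.
\end{theorem}

\begin{proof}
We use the mirror family $X_\tau$, $\operatorname{Im}\tau>0$. It is obtained by crepant resolution of a finite quotient of the Dwork pencil $\sum x_i^{n+2}=(n+2)\lambda\prod x_i$, where $\lambda^{-(n+2)}=e^{2\pi i\tau}$. The following facts are standard \cite{Ba,EFM}. We have $h^{n-1,1}=1$. The periods solve a hypergeometric equation and span a real subspace $H'$ of dimension $n+1$, on which $\psi$ is nondegenerate. The monodromy about $\lambda=1$ is nontrivial on $H'$ and fixes a hyperplane. The monodromy at infinity is maximally unipotent: the period can be written
$$\omega(\tau)=e^{\tau N}\chi(e^{2\pi i\tau}),\qquad N^n\chi(0)\ne0,$$
with $\chi$ holomorphic in the unit disc and $N$ a real nilpotent infinitesimal isometry of $H'$.

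If $\Omega(t)=e^t\Phi$ held for some $X_\tau$, the monodromy would preserve a rational normal curve spanning $\PP(H')$. But the $n$-th symmetric power of a nonscalar element of $GL_2$ has eigenspaces of dimension at most $\lfloor n/2\rfloor+1<n$. So $R(X_\tau)<\sqrt n$ by Corollary \ref{gap}.

Now take the base point $\tau=iy$, and for $\sigma,\sigma'$ in the upper half-plane put
$$K_y(\sigma,\sigma')=y^{-n}\psi(\omega(y\sigma),\omega(y\sigma')),\qquad
\kappa_y(\sigma)=\partial_{\bar\sigma'}\log K_y(\sigma,\sigma')|_{\sigma'=i}.$$
We keep one normalization of $\psi$ for all $y$; this does not affect $\kappa_y$. In a unitary coordinate on $T$, formula (1.1) shows that $\psi(\Omega(t),\Omega(t'))$ is proportional to $1-t\bar t'+O(\bar t'^2)$. Consequently the coordinate of the point $y\sigma$ is, up to a constant of modulus one,
$$t_y(\sigma)=(\kappa_y(\sigma)-\kappa_y(i))/|\kappa_y'(i)|^{1/2},$$
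and the value of $\Omega$ there is a constant multiple of $\omega(y\sigma)/K_y(\sigma,i)$.

As $y\to\infty$, $K_y$ tends locally uniformly to $(\sigma-\bar\sigma')^n\psi(N^n\chi(0),\chi(0))/n!$. The constant is nonzero, since $\psi(N^n\cdot,\cdot)$ is Hermitian or skew-Hermitian of rank one with kernel $\ker N^n$. Hence $t_y$ tends to $-i\sqrt n\,(\sigma-i)/(\sigma+i)$, which maps the half-plane bijectively onto the disc of radius $\sqrt n$. Fix $a<\sqrt n$. By Rouch\'e's theorem, for large $y$ the map $t_y$ has a holomorphic inverse on $|t|<a$ which sends $0$ to $i$ and avoids the zeros of $K_y(\cdot,i)$. So $R(X_{iy})\ge a$.
\end{proof}

\begin{remark}
We have not identified the exceptional set in Theorem \ref{main}(ii), nor described all the admissible $t_1$ when $h^{2,0}\ne0$. Also, (iii) concerns the open domain of convergence, and the series may converge further along special lines. The Appendix determines the lines along which it converges everywhere. We do not know the optimal bound along the others.
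\end{remark}

\appendix
\section{Convergence along a line}

\begin{theorem}\label{line}
Let $X$ be a Calabi-Yau manifold and $v\in T$. If $\Omega(zv)$ is an entire function of $z$, then $\Omega(zv)=e^{zv}\Phi$.
\end{theorem}

Along a curve we cannot recover a single-valued Hodge filtration, so we need a substitute for Lemma \ref{schwarz}. Its proof uses the familiar negatively curved metrics built from iterated Higgs fields. We keep the notation of Section 3, with $h^{n,0}=1$ and $r(F)=F^n$.

\begin{lemma}\label{entire}
Let $C\to\C$ be a connected finite branched covering, $C^0\subset C$ the complement of a closed discrete set, and $b:C^0\to S$ a holomorphic map. Suppose that a lift $\tilde b$ to universal covers satisfies $\varphi_2\tilde b=[\omega(z)]$, where $\omega:\C\to H\setminus\{0\}$ is entire. Then $[\omega]$ is constant.
\end{lemma}

\begin{proof}
We may assume that $C^0$ is an unramified covering of $\C\setminus\Xi$, with $\Xi$ closed and discrete. Consider the variation $\wp_2\tilde b$ and the sections $s_k=\theta^k\omega$ of its Hodge bundles. Thus $s_k$ is the class of the $k$-th derivative of $\omega$. The monodromy acts through elements of $G_2(\R)$ that fix every line $[\omega(z)]$. Such an element acts on the span $H'$ of these lines by a scalar of modulus one. So the functions $v_k=\log(|s_k|^2/|s_0|^2)$ are defined on $C^0$.

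After a ramified base change at a puncture, the local monodromy is unipotent, and so fixes $H'$ pointwise. By the norm estimates \cite{S,SS}, vectors of $H'$ have bounded Hodge norm near the puncture. By the nilpotent orbit theorem, the value of $[\omega]$ at the puncture is the line $F^n$ of a polarized Hodge structure, so $\psi(\omega,\omega)>0$ there. Hence the $v_k$ are locally bounded above on $C$.

Formula \eqref{curv} and the inequality $|s_k|^2\le|s_{k-1}|\,|\theta^*s_k|$ give
$$\Delta v_k\ge e^{v_k-v_{k-1}}-e^{v_{k+1}-v_k}$$
where $s_k\neq0$, with $v_0=0$ and $v_{n+1}=-\infty$. Let $\mu(z)$ be the maximum of $(v_k+k^2)/k$ over $1\le k\le n$ and over the points of $C^0$ above $z$. Where a finite maximum is attained by $v_k$, we get
$$\Delta(v_k/k)\ge e^{\mu}(e^{1-2k}-e^{-1-2k})/k\ge ce^\mu,$$
with $c>0$ depending only on $n$. If $\mu\not\equiv-\infty$, then for large $a$ and $\varepsilon>0$ the function
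$$\mu-\log p_a+\varepsilon\sum_{x\in\Xi,\ |x|\le a}\log(|z-x|/2a)$$
attains its maximum over $|z|<a$ at a point outside $\Xi$. At that point $ce^\mu\le2p_a$, so the maximum is at most $\log(2/c)$. Letting $\varepsilon\to0$ and then $a\to\infty$ gives $\mu\equiv-\infty$ after all. So $s_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
By the reduction in Section 4, we may assume that $v\ne0$ and that $f(z)=[\Omega(zv)]$ is, for small $z$, the period of a point $s(z)$ of the algebraic family $S$ constructed there. Replace $S$ by a resolution of the Zariski closure of this germ, and lift the germ. Apply Section 3 to the new $S$, with $o=s(0)$ and $Y=G[\Phi]$.

If $Y_2$ is a point, then $\Omega(zv)=e^{\xi(z)}\Phi$ with $\xi(z)\in\h^1$. As $\xi(z)\Phi=zv\Phi$, the function $\xi$ is linear in $z$, and \eqref{lead} finishes the proof. So assume $Y_2$ is not a point. Then $d\ge1$, since $\Gamma$ has no fixed point in $Y_2$. We derive a contradiction in four steps. From now on $P$, $\cH$, $\ell$ and $q:P\to Y$ denote the objects in the proof of Theorem \ref{cont}, formed over $S^0$ with $\g$ in place of $\g_2$.

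\emph{Step 1.} Let $L\subset Y$ be the Zariski closure of $f(\C)$ and put $Q=q^{-1}(L)$. The map $q$ is a fibre bundle with irreducible fibres. So $Q$ is irreducible of dimension $\dim G+\dim S-\operatorname{codim}L$. On $L$ the $(n-1,1)$ component is a multiple of $v\Phi$. So $z$ is a rational function on $L$, and near a general point the curve $s(z)$ is all of $\varphi^{-1}(L)$. This gives $\dim S-\operatorname{codim}L\le1$.

We now use the Ax-Schanuel theorem \cite[Theorem A]{BCFN}. It applies to an algebraic flat principal bundle with semisimple group $G$ and Zariski dense leaves. It says that a curve in a leaf whose projection to the base is Zariski dense has Zariski closure of dimension at least $\dim G+1$. Hence the curve $\gamma(z)=\ell(s(z))$ is Zariski dense in $Q$.

The foliation $\cH\cap TQ$ has generic rank one, since its leaf through a general point of $\gamma$ is $\gamma$ itself. Let $\delta$ be the rational vector field spanning it with $\delta z=1$. Restriction to $\gamma$ embeds $\C(Q)$ in the field of meromorphic germs and takes $\delta$ to $d/dz$. Let $K\subset\C(Q)$ be the subfield generated by all $\delta^k(u\circ q)$ with $u\in\C(L)$ and $k\ge0$. As $f$ is entire, the elements of $K$ are meromorphic on all of $\C$.

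\emph{Step 2.} For $y\in Y$ let $\cE_y$ be the intersection of the spaces $dq(\cH_e)$ over $e\in q^{-1}(y)$. We claim that $\cE\subset TY_1$. The subbundle $\cE\subset TY$ is $G$-invariant. Its sections are the vector fields tangent to all $G$-translates of sheets, so it is integrable. It is thus the relative tangent bundle of an equivariant map $Y\to Y'$ to a flag variety. Let $\varphi':\tilde S\to Y'$ be the induced map. The sheets of $\varphi$ are locally the preimages of those of $\varphi'$, so the two maps have the same ideal $\g_1$. By Theorem \ref{cont}(ii) for $Y'$, the map $\wp_2$, and with it $\varphi_2$, factors locally through $\varphi'_2$. Thus $d\varphi(\eta)\in\cE$ implies $d\varphi_2(\eta)=0$, which proves the claim.

\emph{Step 3.} The variety of jets $V$ in the proof of Theorem \ref{cont} has dimension $\dim\bar G_2+d$. By Rosenlicht's theorem it carries $d$ algebraically independent invariant rational functions. They define a dominant rational map $\sigma:S\dashrightarrow\C^d$, and $\ker d\sigma=\ker d\varphi_2$ generically by \eqref{ker}. We claim that the components of $\sigma$, viewed in $\C(Q)$, are algebraic over $K$. It suffices to show that they are killed by every derivation $\partial$ of $\C(Q)$ over $K$.

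At a general point $e$ of $\gamma$ write $\partial_e=\eta+\xi$, with $\eta\in\cH_e$ and $\xi\in\g$. Transport this vector by the local flow of $\delta$. Since $\partial$ kills every $\delta^k(u\circ q)$, Taylor's formula shows that the transported vectors are killed by $dq$. Since the flow is horizontal and the connection is flat, they all have vertical component $\xi$. Thus $\xi(q(e'))\in dq(\cH_{e'})$ for all $e'$ on $\gamma$ near $e$. This condition is Zariski closed, so by Step 1 it holds for all $e'\in Q$. In particular it holds on the whole fibre of $q$ through $e$. So $dq(\eta)=-\xi(q(e))$ lies in $\cE$, and $\partial\sigma(e)=0$ by Step 2. As $\gamma$ is dense, $\partial\sigma=0$.

\emph{Step 4.} Through a general point $s(z_0)$ choose a $d$-dimensional subvariety of $S$ transverse to the fibre of $\sigma$. For $z$ near $z_0$, let $b(z)$ be its point near $s(z_0)$ with $\sigma(b(z))=\sigma(s(z))$. Then $\varphi_2(b(z))$ is the $Y_2$-component $f_2(z)$ of $f(z)$. By Step 3, the coordinates of $b(z)$ are algebraic over the field of meromorphic functions on $\C$. So $b$ continues to a map $C^0\to S$ as in Lemma \ref{entire}, with $\omega$ a lift of $f_2$. The lemma shows that $f_2$ is constant. Then $\sigma$ is constant on the Zariski dense curve $s(z)$, which contradicts $d\ge1$.
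\end{proof}

\end{document}
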